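\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\def\le{\leqslant}
\def\ge{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}

\begin{document}
\title{One-sided discretization and oversampling in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $2<p<\infty$ we find the order of the best constant with which the $L^p$ norm on an arbitrary $N$-dimensional space is bounded by a discrete $L^q$ norm, $2\le q\le\infty$, on $m\ge 8N$ points. The case $q=\infty$ solves a problem of Limonova, Malykhin and Temlyakov. As an application, we show that non-linear sampling recovery in $L^p$ matches the $N$-th Kolmogorov width in the uniform norm up to the sharp factor $\max\{1,\sqrt N m^{-1/p}\}$. For linear recovery, no polynomial number of samples makes this factor bounded.
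\end{abstract}

\maketitle

\section{Introduction}\label{sect1}

Consider a Borel probability measure $\mu$ on a compact subset $\Omega$ of a Euclidean space. We write $\|f\|_p$ for the norm in $L^p(\mu)$ and $\|f\|_\infty$ for the norm in the space $C(\Omega)$ of complex continuous functions. For a list $\bx=(x_1,\ldots,x_m)$ of points of $\Omega$, with repetitions allowed, put
$$
\|f\|_{q,\bx}:=\Bigl(\frac1m\sum_{j=1}^m|f(x_j)|^q\Bigr)^{1/q},\qquad
\|f\|_{\infty,\bx}:=\max_{1\le j\le m}|f(x_j)|.
$$
The symbol $X_N$ stands for a subspace of $C(\Omega)$ of dimension at most $N$.

Limonova, Malykhin and Temlyakov \cite[Open problem 3.1]{LMT} asked the following question:
{\it Let $2<p<\infty$. How large must $m$ be in order that every subspace $X_N$ admit $m$ points with
\begin{equation}\label{eq-LDI}
\|f\|_p\le D\max_{1\le j\le m}|f(x_j)|\quad\forall f\in X_N,
\end{equation}
where $D$ depends only on $p$?}

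Inequality \eqref{eq-LDI} is much weaker than a two-sided Marcinkiewicz inequality, but it is all that is needed for recovery in $L^p$. For instance, lacunary trigonometric polynomials satisfy \eqref{eq-LDI} with $O(N)$ points, while their two-sided discretization takes order $N^{p/2}$ points \cite[Section 2]{LMT}. For the general theory we refer to the surveys \cite{DKT} and \cite{KU}.

\vskip .1in
\noindent
{\bf One-sided discretization with a given number of points.}
Let $D_{p,q}(N,m)$ be the infimum of the numbers $D$ such that for all $\Omega$, $\mu$ and $X_N$ there is a list $\bx$ of $m$ points with
$$
\|f\|_p\le D\|f\|_{q,\bx}\quad\forall f\in X_N.
$$
Upper bounds are known at the two ends of the range of $m$. Krieg, Pozharska, M.~Ullrich and T.~Ullrich \cite{KPUU} obtained the constant $O(N^{1/2-1/p})$ with $q=2$ and $4N$ points. At the other end, two-sided discretization gives a bounded constant for $q\ge p$. It is possible with $O(N^{p/2}\log N)$ points by \cite{BLM}, and with $O(N^{p/2})$ points for even $p$ by \cite{Sch}. The logarithm has very recently been removed for all $p>2$, see \cite{EW} and also \cite{PT}. Our first result covers the whole range and has matching lower bounds.

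\begin{theorem}\label{T1}
Let $2<p<\infty$, $2\le q\le\infty$ and $s:=\min\{p,q\}$. For all $N\ge1$ and $m\ge 8N$,
$$
c(p)\frac{\sqrt N}{\min\{m,N^{s/2}\}^{1/p}}\le D_{p,q}(N,m)\le
C(p,q)\frac{\sqrt N}{\min\{m,N^{s/2}\}^{1/p}}.
$$
The lower bound holds for every $m\ge 1$.
\end{theorem}

In particular, the answer to the question above is $m\asymp N^{p/2}$. More generally, for $D\ge C(p)$ the least number of points that guarantees \eqref{eq-LDI} has order $\max\{N,N^{p/2}D^{-p}\}$ (see Example \ref{ex-LMT}). The lower bound is short: it comes from the classical construction used to estimate the widths of octahedra \cite{Kas}, \cite{Hol}.

\vskip .1in
\noindent
{\bf Dimension-free discretization.}
The upper bound rests on a statement in which the dimension of the subspace does not appear.

\begin{theorem}\label{T2}
Let $2<p<\infty$ and $\varepsilon\in(0,1)$. Let $X\subset C(\Omega)$ be a finite-dimensional subspace with a Hilbert norm $\|\cdot\|_H$ such that $\|f\|_\infty\le\|f\|_H$ on $X$. For every $m\ge1$ there are points $x_1,\ldots,x_m\in\Omega$ and weights $\lambda_j\ge0$ with $\sum_j\lambda_j\le 8$ such that
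$$
\Bigl|\sum_{j=1}^m\lambda_j|f(x_j)|^p-\|f\|_p^p\Bigr|\le
\varepsilon\|f\|_p^p+\frac{C(p,\varepsilon)}{m}\|f\|_H^p\quad\forall f\in X.
$$
\end{theorem}

We deduce it from the $O(N^{p/2})$ theorem of \cite{EW}, which we use as a black box. We place many random copies of the given system in a space of very large dimension and discretize their union. Some copy receives at most $m$ points, and the other copies produce exactly the additive term.

\vskip .1in
\noindent
{\bf Oversampling in non-linear and linear recovery.}
For a compact class $\bF\subset C(\Omega)$ consider the Kolmogorov widths and the sampling numbers
\begin{align*}
d_N(\bF)&:=\inf_{X_N}\sup_{f\in\bF}\inf_{u\in X_N}\|f-u\|_\infty,\\
\varrho_m^*(\bF,L^p)&:=\inf_{x_1,\ldots,x_m}\ \inf_{\Psi\colon\CC^m\to L^p}\ \sup_{f\in\bF}
\|f-\Psi(f(x_1),\ldots,f(x_m))\|_p.
\end{align*}
The numbers $\varrho_m(\bF,L^p)$ are defined in the same way with linear maps $\Psi$. Let $R_p^*(N,m)$ and $R_p(N,m)$ be the least constants for which
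$$
\varrho_m^*(\bF,L^p)\le R_p^*(N,m)\,d_N(\bF),\qquad
\varrho_m(\bF,L^p)\le R_p(N,m)\,d_N(\bF)
$$
for all $\Omega$, $\mu$ and $\bF$. Temlyakov \cite{Tem} proved that $R_2(N,CN)$ is bounded. For $p>2$ one has $R_p(N,4N)\le CN^{1/2-1/p}$ by \cite{KPUU}. We ask how much of this factor can be removed by taking more samples. For non-linear methods the answer is complete.

\begin{theorem}\label{T3}
Let $2<p<\infty$. For all $N\ge1$ and $m\ge8N$,
$$
c(p)\max\Bigl\{1,\frac{\sqrt N}{m^{1/p}}\Bigr\}\le R_p^*(N,m)\le
C(p)\max\Bigl\{1,\frac{\sqrt N}{m^{1/p}}\Bigr\}.
$$
\end{theorem}

Linear methods behave very differently.

\begin{theorem}\label{T4}
Let $2<p<\infty$. There is $c=c(p)>0$ such that for all $m\ge N\ge2$,
$$
R_p(N,m)\ge\frac{c}{\Lambda}\,N^{c/\Lambda},\qquad\text{where}\quad
\Lambda:=1+\log\frac{\log m}{\log N}.
$$
\end{theorem}

Thus, for every fixed $A\ge1$, linear recovery from $N^A$ samples still loses a power of $N$. A bounded factor requires $m\ge\exp(N^{c/\log\log N})$ samples for linear methods when $N$ is large, and only $m\asymp N^{p/2}$ samples for non-linear ones. We do not determine the exact order of $R_p(N,m)$. The proof of Theorem \ref{T4} compares a chain of averaged traces, as in the work of Enflo \cite{Enf} and Davie \cite{Dav} on the approximation property. Our chain is built from matrices of low rank over a finite field.

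\vskip .1in
\noindent
{\bf Structure of the paper and notation.}
Section \ref{sect2} collects the known results that we use. Theorem \ref{T2} is proved in Section \ref{sect3} and Theorem \ref{T1} in Section \ref{sect4}. Section \ref{sect5} contains the proofs of Theorems \ref{T3} and \ref{T4}.

Positive constants are denoted by $c$ and $C$. They depend only on the parameters shown and can differ between occurrences. Logarithms are binary. The Euclidean norm is $|\cdot|$, and inner products are linear in the first argument. Finite sets are regarded as compact sets and carry the uniform probability measure.

\section{Preliminaries: discretization theorems and almost orthogonal systems}\label{sect2}

\subsection{Two known theorems}
The following is the weighted form of the main result of \cite{EW}. We state it only for finite sets.

\begin{theorem}[\cite{EW}]\label{TA}
For $2<p<\infty$ and $\varepsilon\in(0,1)$ there is $K=K(p,\varepsilon)\ge1$ with the following property. For every space $Y$ of complex functions on a finite set $I$ with $\dim Y\le n$, there are weights $\omega_\alpha\ge0$, $\alpha\in I$, at most $Kn^{p/2}$ of them non-zero, such that
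$$
(1-\varepsilon)\|F\|_p^p\le\sum_{\alpha\in I}\omega_\alpha|F(\alpha)|^p\le(1+\varepsilon)\|F\|_p^p\quad\forall F\in Y.
$$
\end{theorem}

The next theorem combines $L^2$ discretization with the Kiefer--Wolfowitz theorem \cite{KW}.

\begin{theorem}[{\cite[Theorem 13]{KPUU}}]\label{TB}
Let $2\le p\le\infty$. For every $X_N$ there is a list $\bz$ of at most $4N$ points such that
$$
\|f\|_p\le 83N^{1/2-1/p}\|f\|_{2,\bz}\quad\forall f\in X_N.
$$
\end{theorem}

\subsection{Merging lists of points}

\begin{lemma}\label{L-merge}
Let $\by$ and $\bz$ be lists of at most $m/2$ points each. There is a list $\bx$ of exactly $m$ points such that
$\max\{\|f\|_{s,\by},\|f\|_{s,\bz}\}\le2\|f\|_{s,\bx}$ for all $f$ and all $s\ge2$.
\end{lemma}

\begin{proof}
Repeat each of the two lists $\lfloor m/(2l)\rfloor\ge m/(4l)$ times, where $l$ is its length, and fill the remaining places arbitrarily. This gives the inequality with the constant $4^{1/s}\le2$.
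\end{proof}

\subsection{Low-rank matrices close to the identity}
The next lemma is classical (cf.\ \cite{Kas}, \cite{Hol}). We recall its proof.

\begin{lemma}\label{L-Weil}
Let $p>2$ and $1\le M\le2N^{p/2}$. There are real functions $g_1,\ldots,g_M$ on $\{1,\ldots,M\}$ that span a space of dimension at most $N$ and satisfy
$$
g_i(i)=1,\qquad |g_i(j)|\le C(p)N^{-1/2}\quad\text{for }j\ne i.
$$
\end{lemma}

\begin{proof}
For $N\le C(p)$ take $g_i\equiv1$. Otherwise let $r:=\lceil p/2\rceil+1$ and choose a prime $\ell\in[N/4,N/2]$. We may assume that $\ell>r$ and $\ell^r\ge M$. Take distinct polynomials $P_1,\ldots,P_M$ over $\FF_\ell$ of degree at most $r$ without constant term, and set
$$
g_i(j):=\operatorname{Re}\frac1\ell\sum_{t\in\FF_\ell}\exp\Bigl(\frac{2\pi\sqrt{-1}}{\ell}\bigl(P_i(t)-P_j(t)\bigr)\Bigr).
$$
This is the Gram matrix of $M$ unit vectors in $\mathbb R^{2\ell}$, so its rank is at most $N$. By Weil's bound \cite[Theorem 5.38]{LN}, its off-diagonal entries do not exceed $(r-1)/\sqrt\ell$ in modulus.
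\end{proof}

\section{Dimension-free discretization}\label{sect3}

\subsection{Discussion and a corollary}

\begin{remark}
The order $1/m$ in Theorem \ref{T2} is optimal. Let $X$ consist of all functions on $m+1$ points, let $\|f\|_H^2=\sum_x|f(x)|^2$, and test the inequality on the indicator of a point that is not sampled.
\end{remark}

\begin{remark}
For $p=2$, discretization with an additive term of this kind is known, see \cite{DKU}, \cite{CDKU}. Even exponents can be reduced to $p=2$ by passing to the functions $f^{p/2}$, as in \cite{Sch}. This reduction is not available for other exponents.
\end{remark}

We will apply Theorem \ref{T2} in the following form. The replacement of weights by repeated points is taken from \cite[Proposition 3.1]{LMT}.

\begin{corollary}\label{C-equal}
Under the assumptions of Theorem \ref{T2}, for every $m\ge1$ there is a list $\by$ of $2m$ points such that
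$$
\|f\|_p\le C(p)\bigl(\|f\|_{p,\by}+m^{-1/p}\|f\|_H\bigr)\quad\forall f\in X.
$$
\end{corollary}

\begin{proof}
Use Theorem \ref{T2} with $\varepsilon=1/2$ and take the point $x_j$ exactly $\lceil\lambda_jm/8\rceil$ times. This gives at most $2m$ points, which we complete to a list $\by$ of length $2m$. Then $\sum_j\lambda_j|f(x_j)|^p\le16\|f\|_{p,\by}^p$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}: random copies}
The functions $|f|^p$ with $\|f\|_H\le1$ form a compact subset of $C(\Omega)$. Applying the law of large numbers to a finite net of this set, we find $y_1,\ldots,y_M\in\Omega$ with
\begin{equation}\label{eq-LLN}
\Bigl|\frac1M\sum_{i=1}^M|f(y_i)|^p-\|f\|_p^p\Bigr|\le\frac1m\|f\|_H^p\quad\forall f\in X.
\end{equation}
The size of $M$ will be irrelevant. In an orthonormal basis of $X$, evaluation at $y_i$ is given by a vector of norm at most one. After adding one coordinate, we obtain {\it unit} vectors $v_1,\ldots,v_M\in\CC^d$, $d=\dim X+1$, such that each $f\in X$ can be written as
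\begin{equation}\label{eq-rep}
f(y_i)=\langle w,v_i\rangle\quad(1\le i\le M),\qquad w\in\CC^d,\quad |w|=\|f\|_H.
\end{equation}

Now $p,\varepsilon,m,M,d$ and the vectors $v_i$ are fixed, and an auxiliary integer $n\ge d$ tends to infinity. The symbols $O$ and $o$ refer to this limit and may depend on all the fixed data. With $K$ from Theorem \ref{TA}, put
\begin{equation}\label{eq-k}
k:=\Bigl\lceil\frac{4K(n+1)^{p/2}}{m}\Bigr\rceil,\qquad\text{so that}\quad
kn^{-p/2}\le\frac{5K}{m}\quad\text{for large }n.
\end{equation}
Let $U_1,\ldots,U_k\colon\CC^d\to\CC^n$ be independent uniformly distributed linear isometries. Set
$$
I_b:=\{b\}\times\{1,\ldots,M\},\qquad I:=\bigcup_{b=1}^kI_b,\qquad u_{(b,i)}:=U_bv_i.
$$
Each $W\in\CC^n$ defines a function $F_W(\alpha):=\langle W,u_\alpha\rangle$ on $I$. For $\alpha\notin I_a$ let $z_{a,\alpha}:=\sqrt n\,U_a^*u_\alpha\in\CC^d$. Then
\begin{equation}\label{eq-values}
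F_{U_aw}(a,i)=\langle w,v_i\rangle,\qquad
F_{U_aw}(\alpha)=n^{-1/2}\langle w,z_{a,\alpha}\rangle\quad\text{for }\alpha\notin I_a.
\end{equation}

We will show that for most $a$ the weighted family $(z_{a,\alpha})_\alpha$ has nearly Gaussian moments. This is the phenomenon of Sudakov \cite{Sud} and Diaconis--Freedman \cite{DF}, but here the weights will depend on $U_1,\ldots,U_k$.

Let $r:=\lceil p/2\rceil$ and $\varphi(z):=(zz^*)^{\otimes r}$. We view $\varphi(z)$ as an element of the real Hilbert space of Hermitian matrices, so that
$$
\langle\varphi(w),\varphi(z)\rangle=|\langle w,z\rangle|^{2r},\qquad|\varphi(w)|=|w|^{2r}.
$$
If $g$ is a standard complex Gaussian vector in $\CC^d$, then $\langle\varphi(w),\EE\varphi(g)\rangle=r!\,|w|^{2r}$. Put $\xi_{a,\alpha}:=\varphi(z_{a,\alpha})-\EE\varphi(g)$ for $\alpha\notin I_a$ and $\xi_{a,\alpha}:=0$ for $\alpha\in I_a$. Finally, define
$$
\Gamma_{\alpha\beta}:=\frac1k\sum_{a=1}^k\langle\xi_{a,\alpha},\xi_{a,\beta}\rangle,\qquad
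\|\Gamma\|^2:=\sum_{\alpha,\beta\in I}\Gamma_{\alpha\beta}^2,\qquad
S:=\sum_{\alpha\in I}\|F_{u_\alpha}\|_p^{2p}.
$$

\begin{lemma}\label{L-random}
For all large $n$ the isometries can be chosen so that $S\|\Gamma\|\le1/36$.
\end{lemma}

\begin{proof}
The vector $z_{a,\alpha}$ is distributed as the first $d$ coordinates of a uniform point on the sphere of radius $\sqrt n$ in $\CC^n$. Hence each of its moments is bounded uniformly in $n$.

For $\alpha\in I_b$ we have
$$
\|F_{u_\alpha}\|_p^p=\frac1{kM}\sum_{\beta\in I}|\langle u_\alpha,u_\beta\rangle|^p
\le\frac1k+\frac{n^{-p/2}}{k}\sum_{a\ne b}|z_{a,\alpha}|^p.
$$
Since $n^{-p/2}=O(1/k)$, Minkowski's inequality gives $\EE\|F_{u_\alpha}\|_p^{2p}=O(k^{-2})$. Therefore $\EE S=O(1/k)$.

Next,
$$
\EE\|\Gamma\|^2=\frac1{k^2}\sum_{a,a',b,b'}\ \sum_{\alpha\in I_b,\ \beta\in I_{b'}}
\EE\bigl[\langle\xi_{a,\alpha},\xi_{a,\beta}\rangle\langle\xi_{a',\alpha},\xi_{a',\beta}\rangle\bigr].
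$$
All terms are uniformly bounded, and in only $O(k^3)$ of them two of the indices $a,a',b,b'$ coincide. Suppose that these indices are distinct. Write $U_j=G_j(G_j^*G_j)^{-1/2}$ with independent standard complex Gaussian $n\times d$ matrices $G_j$. Then
$$
\sqrt n\,U_a^*U_b=\Bigl(\frac{G_a^*G_a}{n}\Bigr)^{-1/2}\frac{G_a^*G_b}{\sqrt n}\Bigl(\frac{G_b^*G_b}{n}\Bigr)^{-1/2},
$$
and the outer factors tend to the identity in probability. The array
$$
(G_a^*G_b,\ G_a^*G_{b'},\ G_{a'}^*G_b,\ G_{a'}^*G_{b'})
$$
is a sum of $n$ independent copies of a centered array whose entries $\eta_t$ satisfy $\EE\eta_t\overline{\eta_{t'}}=\delta_{tt'}$ and $\EE\eta_t\eta_{t'}=0$. By the central limit theorem, $z_{a,\alpha}$, $z_{a,\beta}$, $z_{a',\alpha}$, $z_{a',\beta}$ converge jointly to four independent copies of $g$. The moment bounds allow us to pass to the limit in the expectation, and the limit is zero. For a given $n$, this expectation depends only on the second components of $\alpha$ and $\beta$, so the convergence is uniform. Thus $\EE\|\Gamma\|^2=o(k^2)$.

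It follows that $\EE(S\|\Gamma\|)^{1/2}\le(\EE S\cdot\EE\|\Gamma\|)^{1/2}\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}: the key step}
Fix $n$ and $U_1,\ldots,U_k$ for which \eqref{eq-k} and Lemma \ref{L-random} hold.

\begin{lemma}\label{L-key}
Suppose that $0\le\sigma_\alpha\le3\|F_{u_\alpha}\|_p^p$ for all $\alpha\in I$ and $\sum_\alpha\sigma_\alpha\le3$. Then all but at most $k/4$ indices $a$ satisfy
\begin{equation}\label{eq-good}
\sum_{\alpha\notin I_a}\sigma_\alpha|F_{U_aw}(\alpha)|^p\le(3\,r!+4)\,n^{-p/2}|w|^p\quad\forall w\in\CC^d.
\end{equation}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
$$
\frac1k\sum_{a=1}^k\Bigl|\sum_\alpha\sigma_\alpha\xi_{a,\alpha}\Bigr|^2
=\sum_{\alpha,\beta}\Gamma_{\alpha\beta}\sigma_\alpha\sigma_\beta
\le\|\Gamma\|\sum_\alpha\sigma_\alpha^2\le9S\|\Gamma\|\le\frac14.
$$
Hence $|\sum_\alpha\sigma_\alpha\xi_{a,\alpha}|\le1$ for all but at most $k/4$ indices $a$. For such $a$ and $|w|=1$,
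$$
\sum_{\alpha\notin I_a}\sigma_\alpha|\langle w,z_{a,\alpha}\rangle|^{2r}
=r!\sum_{\alpha\notin I_a}\sigma_\alpha+\Bigl\langle\varphi(w),\sum_\alpha\sigma_\alpha\xi_{a,\alpha}\Bigr\rangle\le3\,r!+1.
$$
It remains to use \eqref{eq-values} and the inequality $t^p\le1+t^{2r}$ for $t\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}: choosing a copy}
Apply Theorem \ref{TA} to the space spanned by the constants and the functions $F_W$, $W\in\CC^n$. Its dimension is at most $n+1$, so by \eqref{eq-k} at most $km/4$ of the weights $\omega_\alpha$ are non-zero. Testing on the constant function and on $F_{u_\alpha}$, which equals $1$ at $\alpha$, we get
$$
\sum_\alpha\omega_\alpha\le2,\qquad\omega_\alpha\le2\|F_{u_\alpha}\|_p^p.
$$
Also $1/(kM)\le\|F_{u_\alpha}\|_p^p$. Thus Lemma \ref{L-key} applies to $\sigma_\alpha:=\omega_\alpha+1/(kM)$.

Each of the following conditions fails for at most $k/4$ indices $a$:
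\begin{itemize}
\item[(i)] inequality \eqref{eq-good} holds;
\item[(ii)] at most $m$ of the weights $\omega_\alpha$, $\alpha\in I_a$, are non-zero;
\item[(iii)] $\sum_{\alpha\in I_a}\omega_\alpha\le8/k$.
\end{itemize}
Fix $a$ satisfying all three, and give the point $y_i$ the weight $\lambda_i:=k\omega_{(a,i)}$. At most $m$ of these weights are non-zero, and their sum is at most $8$.

Let $f\in X$, take $w$ from \eqref{eq-rep}, and put $F:=F_{U_aw}$,
$$
A:=\frac1M\sum_{i=1}^M|f(y_i)|^p,\qquad B:=\sum_{i=1}^M\lambda_i|f(y_i)|^p.
$$
Separating the terms with $\alpha\in I_a$ and using \eqref{eq-values}, we write
$$
\|F\|_p^p=\frac Ak+E_1,\qquad\sum_\alpha\omega_\alpha|F(\alpha)|^p=\frac Bk+E_2,
$$
where $E_1,E_2\ge0$ and $E_1+E_2$ is the left-hand side of \eqref{eq-good}. Theorem \ref{TA}, \eqref{eq-good} and \eqref{eq-k} yield
$$
|B-A|\le\varepsilon A+2k(E_1+E_2)\le\varepsilon A+\frac{10(3\,r!+4)K}{m}\|f\|_H^p.
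$$
Together with \eqref{eq-LLN}, this proves Theorem \ref{T2} with $C(p,\varepsilon)=10(3\,r!+4)K+2$.
\qed

\section{One-sided discretization for an arbitrary subspace}\label{sect4}

In this section $s=\min\{p,q\}$ and $m_*:=\min\{m,N^{s/2}\}$.

\subsection{Proof of Theorem \ref{T1}: the upper bound}
We use one list of points for an integral norm and another for the uniform norm, and then interpolate. This device is used with the $L^2$ norm in \cite{KPUU} and \cite{KT}. Here the role of $L^2$ is played by $L^s$.

If $s=2$, then $m_*=N$, and the claim follows from Theorem \ref{TB} and Lemma \ref{L-merge}. Let $s>2$. Theorem \ref{TB} for the uniform norm provides a list $\bz$ of at most $4N\le m/2$ points with
$$
\|f\|_\infty\le\|f\|_H:=83\sqrt N\,\|f\|_{2,\bz}\quad\forall f\in X_N.
$$
This is a Hilbert norm on $X_N$. Corollary \ref{C-equal}, with $s$ in place of $p$ and $\lfloor m/4\rfloor$ in place of $m$, gives a list $\by$ of at most $m/2$ points such that
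$$
\|f\|_s\le C(s)\bigl(\|f\|_{s,\by}+m^{-1/s}\sqrt N\,\|f\|_{2,\bz}\bigr)\quad\forall f\in X_N.
$$
Merge $\by$ and $\bz$ into a list $\bx$ by Lemma \ref{L-merge}. Since $\max\{1,m^{-1/s}\sqrt N\}=m_*^{-1/s}\sqrt N$ and $2\le s\le q$, we obtain
$$
\|f\|_s\le C(s)\,m_*^{-1/s}\sqrt N\,\|f\|_{q,\bx},\qquad
\|f\|_\infty\le166\sqrt N\,\|f\|_{q,\bx}.
$$
Consequently,
$$
\|f\|_p\le\|f\|_s^{s/p}\|f\|_\infty^{1-s/p}\le C(p,q)\,m_*^{-1/p}\sqrt N\,\|f\|_{q,\bx}\quad\forall f\in X_N.
$$
\qed

\subsection{Proof of Theorem \ref{T1}: the lower bound}
If $m_*=N^{p/2}$, we only need $D_{p,q}(N,m)\ge1$, which is seen on constant functions. Otherwise let $M:=\lfloor m_*\rfloor+1\le2m_*$, let $\Omega:=\{1,\ldots,M\}$, and let $X_N$ be spanned by the functions $g_i$ of Lemma \ref{L-Weil}. Fix any list $\bx$ of $m$ points, and let $i$ be a point that occurs in it least often.

If $m_*=m$, then $M=m+1$ and $i$ does not occur at all. If $m_*=N^{q/2}$, then the frequency of $i$ is at most $1/M\le N^{-q/2}$. In both cases
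$$
\|g_i\|_{q,\bx}\le(C(p)+1)N^{-1/2},\qquad\text{while}\qquad\|g_i\|_p\ge M^{-1/p}\ge(2m_*)^{-1/p}.
$$
Dividing, we get the required bound.
\qed

\begin{example}\label{ex-LMT}
Let $m_p(N,D)$ be the least $m$ for which \eqref{eq-LDI} can be achieved for all $\Omega$, $\mu$ and $X_N$. Clearly $m_p(N,D)\ge N$. Theorem \ref{T1} with $q=\infty$ shows that, for all $D\ge C(p)$,
$$
c(p)\max\{N,N^{p/2}D^{-p}\}\le m_p(N,D)\le C(p)\max\{N,N^{p/2}D^{-p}\}.
$$
The same order is obtained with $\|f\|_{p,\bx}$ in place of the maximum. So, in the worst case, nothing is gained by using the maximum.
\end{example}

\section{Applications to sampling recovery}\label{sect5}

We first note that for all $N$ and $m$
\begin{equation}\label{eq-half}
R_p(N,m)\ge R_p^*(N,m)\ge1/2.
\end{equation}
Indeed, let $\Omega$ have $2m$ points and let $\bF$ be the unit ball of $C(\Omega)$, so that $d_N(\bF)\le1$. If $f$ is the indicator of the points that are not sampled, then $f$ and $-f$ give the same data and $\|f\|_p\ge1/2$.

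\subsection{Non-linear methods: proof of Theorem \ref{T3}}
The upper bound follows from Theorem \ref{T1} by the argument of \cite{Tem} and \cite[Section 5]{LMT}. Let $\delta>d_N(\bF)$, and choose $X_N$ so that each $f\in\bF$ has an approximant $u\in X_N$ with $\|f-u\|_\infty\le\delta$. Take $m$ points for which \eqref{eq-LDI} holds with $D=C(p)\max\{1,\sqrt Nm^{-1/p}\}$. We recover $f$ by a minimizer $v\in X_N$ of $\|f-v\|_{\infty,\bx}$. Then $\|u-v\|_{\infty,\bx}\le2\delta$, and therefore $\|f-v\|_p\le(1+2D)\delta$.

For the lower bound we may assume $m\le N^{p/2}$, in view of \eqref{eq-half}. Let $\Omega=\{1,\ldots,m+1\}$ and $\bF=\{f\colon\sum_i|f(i)|\le1\}$. Approximating $f$ by $\sum_if(i)g_i$, with $g_i$ from Lemma \ref{L-Weil}, gives $d_N(\bF)\le C(p)N^{-1/2}$. The indicator of a point that is not sampled cannot be distinguished from its negative. Hence $\varrho_m^*(\bF,L^p)\ge(m+1)^{-1/p}$.
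\qed

\subsection{Linear methods: averaged traces}
Let $\ell$ be a prime and $e_\ell(t):=\exp(2\pi\sqrt{-1}\,t/\ell)$. Let $\Omega=G$ be a finite coordinate space over $\FF_\ell$, with characters $\chi_Y(x):=e_\ell(Y\cdot x)$, $Y\in G$. For a linear operator $T\colon C(G)\to L^p(G)$ with norm $\|T\|$, put
$$
\tau(Y):=\int_G(T\chi_Y)\,\overline{\chi_Y}\,d\mu,\qquad\text{so that}\quad|\tau(Y)|\le\|T\|.
$$
If $u=\sum_Y\psi(Y)\chi_Y$ and $u_y:=u(\cdot-y)$, then by linearity
\begin{equation}\label{eq-trace}
\sum_{Y\in G}\psi(Y)\tau(Y)=\int_G(Tu_y)(y)\,d\mu(y).
\end{equation}

\begin{lemma}\label{L-affine}
If $\psi$ is supported on an affine subspace $E\subset G$, then
$$
\Bigl|\sum_{Y}\psi(Y)\tau(Y)\Bigr|\le|E|^{1/p}\,\|T\|\,\Bigl\|\sum_Y\psi(Y)\chi_Y\Bigr\|_\infty.
$$
\end{lemma}

\begin{proof}
The annihilator of $E-E$ has $|E|$ cosets in $G$, each of measure $1/|E|$. When $y$ runs over one coset, the function $u_y$ changes only by a constant factor of modulus one. By H\"older's inequality, each coset therefore contributes at most $|E|^{-1+1/p}\|T\|\|u\|_\infty$ to the integral in \eqref{eq-trace}.
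\end{proof}

From now on we fix an integer $k=k(p)$ with $k(1-2/p)\ge2$. In particular $k\ge3$.

\begin{lemma}\label{L-rank}
Let $n\ge k$, and let $\Phi\colon\FF_\ell^{n\times2k}\to G$ be linear. Let $Y\in\FF_\ell^{n\times k}$, $B\in\FF_\ell^{k\times2k}$ and $Z\in\FF_\ell^{n\times2k}$ be independent uniformly distributed matrices. Then
$$
\bigl|\EE\tau(\Phi(YB))-\EE\tau(\Phi(Z))\bigr|\le\frac{8k\|T\|}{\ell}.
$$
\end{lemma}

\begin{proof}
Let $t_j$ be the average of $\tau\circ\Phi$ over the matrices of rank $j$. We claim that
\begin{equation}\label{eq-step}
|t_j-t_{j+1}|\le2\|T\|/\ell\qquad\text{for }k\le j<\min\{n,2k\}.
\end{equation}
Fix invertible matrices $P$ and $P'$ of orders $n$ and $2k$. For $a,b\in\FF_\ell^j$ and $t\in\FF_\ell$ put
$$
Z(a,b,t):=P\begin{pmatrix}\mathrm{Id}_j&a&0\\ b^{T}&t&0\\0&0&0\end{pmatrix}P'.
$$
This matrix has rank $j$ if $t=a\cdot b$ and rank $j+1$ otherwise. On $\FF_\ell^{2j+1}$, take the uniform distribution on $\{t=a\cdot b\}$ minus the uniform distribution on the whole space. Let $\psi$ be the image of this signed measure under the affine map $(a,b,t)\mapsto\Phi(Z(a,b,t))$. It is supported on an affine subspace with at most $\ell^{2j+1}$ elements.

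For fixed $x\in G$, the value $\chi_{\Phi(Z(a,b,t))}(x)$ equals $e_\ell(\alpha\cdot a+\beta\cdot b+\gamma t)$ for some $\alpha,\beta,\gamma$, up to a constant factor of modulus one. If $\gamma=0$, its averages under the two distributions coincide. If $\gamma\ne0$, the second average vanishes. In the first one, averaging over $a$ leaves only the value $b=-\alpha/\gamma$, so its modulus is $\ell^{-j}$. Thus $\|\sum_Y\psi(Y)\chi_Y\|_\infty\le\ell^{-j}$. Lemma \ref{L-affine} and the choice of $k$ give
$$
\Bigl|\sum_{Y\in G}\psi(Y)\tau(Y)\Bigr|\le\ell^{(2j+1)/p-j}\|T\|\le\|T\|/\ell.
$$
Now average over $P$ and $P'$. They act transitively on the matrices of each rank, so the average of the sum on the left is
$$
t_j-\bigl(\ell^{-1}t_j+(1-\ell^{-1})t_{j+1}\bigr)=(1-\ell^{-1})(t_j-t_{j+1}).
$$
This proves \eqref{eq-step}. Hence $|t_j-t_k|\le2k\|T\|/\ell$ for $k\le j\le\min\{n,2k\}$.

The laws of $YB$ and $Z$ are invariant under multiplication by invertible matrices on both sides. So, conditionally on the rank, both are uniform. A uniform $k\times k$ matrix is singular with probability at most $k/\ell$. Therefore $YB$ has rank exactly $k$ with probability at least $1-2k/\ell$, and $Z$ has rank at least $k$ with probability at least $1-k/\ell$. Since $|t_j|\le\|T\|$ for all $j$, each of the two expectations in the lemma is within $4k\|T\|/\ell$ of $t_k$.
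\end{proof}

\subsection{Linear methods: proof of Theorem \ref{T4}}
Each application of Lemma \ref{L-rank} doubles the dimension of a space of matrices at the cost of only $2k^2$ parameters. We iterate it.

\begin{proposition}\label{P-linear}
Let $L\ge1$ be an integer and let $G$ be the space of $2^Lk\times k$ matrices over $\FF_\ell$. There is a compact, convex and balanced class $\bF\subset C(G)$ such that
$$
d_N(\bF)\le1\quad\text{for }N\ge\ell^{3k^2L},\qquad
\varrho_m(\bF,L^p)\ge\frac{\ell}{30kL}\quad\text{for }m\le|G|^{1/4}.
$$
\end{proposition}

\begin{proof}
Let $V_i$ be the space of $2^ik\times k$ matrices, so that $V_L=G$. For $Y\in V_i$ and $B\in\FF_\ell^{k\times2k}$, let $Y*B\in V_{i+1}$ be obtained from $YB$ by placing its right half below its left half. Evaluating products from left to right, define
$$
Q:=\{Y*B_1*\cdots*B_L\colon Y\in V_0,\ B_1,\ldots,B_L\in\FF_\ell^{k\times2k}\}\subset G.
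$$
(Such arrays are known as tensor trains.) Then $|Q|\le\ell^{k^2(2L+1)}\le\ell^{3k^2L}$. Let $X$ be the span of the characters $\chi_Y$, $Y\in Q$, and let
$$
\bF:=\{f+u\colon\|f\|_\infty\le1,\ u\in X,\ \|u\|_\infty\le\ell\}.
$$
The bound for the width is clear.

Let $Tf=\Psi(f(x_1),\ldots,f(x_m))$ be a linear method with worst-case error $\Delta$ on $\bF$. The class contains the unit ball of $C(G)$, so $\Delta\ge1/2$ as in \eqref{eq-half}, and $\|T\|\le\Delta+1\le3\Delta$. For $0\le i\le L$ put
$$
\theta_i:=\EE\,\tau(Y*B_{i+1}*\cdots*B_L),
$$
where $Y\in V_i$ and $B_{i+1},\ldots,B_L$ are independent and uniformly distributed.

If $Y\in Q$, then $\ell\chi_Y\in\bF$, whence $|\tau(Y)-1|\le\|T\chi_Y-\chi_Y\|_p\le\Delta/\ell$. Thus
$$
|1-\theta_0|\le\Delta/\ell.
$$
For fixed $B_{i+2},\ldots,B_L$, the map $Z\mapsto Z*B_{i+2}*\cdots*B_L$ is linear on $V_{i+1}\cong\FF_\ell^{2^ik\times2k}$. Lemma \ref{L-rank} gives
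$$
|\theta_i-\theta_{i+1}|\le8k\|T\|/\ell\qquad(0\le i<L).
$$
Finally, $\theta_L$ is the average of $\tau$ over $G$. In \eqref{eq-trace} with $\psi\equiv1/|G|$, the function $u_y$ is the indicator of the point $y$. So $Tu_y=0$ unless $y$ is sampled, and always $|(Tu_y)(y)|\le|G|^{1/p}\|T\|$. Therefore
$$
|\theta_L|\le m|G|^{-1+1/p}\|T\|\le|G|^{-1/4}\|T\|\le\|T\|/\ell.
$$
Adding these estimates, we get $1\le(8kL+2)\cdot3\Delta/\ell\le30kL\Delta/\ell$.
\end{proof}

{\sc Proof of Theorem \ref{T4}.}
Let $A:=\log m/\log N$, $L:=\lceil2\log A\rceil+18$ and $x:=N^{1/(3k^2L)}$. Since $L\le19\Lambda$, it is enough to show that
$$
R_p(N,m)\ge\frac{x}{60kL}.
$$
For $x<4$ this follows from \eqref{eq-half}. For $x\ge4$ choose a prime $\ell\in[x/2,x]$. Then $\ell^{3k^2L}\le N$ and $\ell\ge\sqrt x$. Since $2^{L/2}\ge24L$ and $2^{L/2}\ge A$, we have
$$
|G|^{1/4}=\ell^{2^Lk^2/4}\ge N^{2^L/(24L)}\ge N^A=m.
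$$
Proposition \ref{P-linear} now gives $R_p(N,m)\ge\ell/(30kL)\ge x/(60kL)$.
\qed

\begin{example}
Let $2<p<\infty$ and $A\ge1$. Combining Theorem \ref{T3} with the last proof, we find $\gamma=\gamma(p,A)>0$ with the following property. For every large $N$ there is a convex balanced class $\bF$ such that
$$
\varrho^*_{m}(\bF,L^p)\le C(p)\quad\text{for }m\ge8N^{p/2},\qquad
\varrho_m(\bF,L^p)\ge N^{\gamma}\quad\text{for }m\le N^A.
$$
\end{example}

\end{document}
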